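\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\titleformat{\section}[block]{\scshape\filcenter}{\thesection.}{0.5em}{}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\title{\scshape\Large a short proof of quasiballistic transport\\ for quasiperiodic schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\abstractname}{\vspace{-\baselineskip}}
\maketitle

\begin{abstract}
We give a short proof that the Abel-averaged moments of a discrete one-dimensional quasiperiodic Schr\"odinger operator satisfy $M_{p}(T_{k})\gtrsim T_{k}^{(1-\delta)p}$ along a sequence $T_{k}\to\infty$, uniformly in the phase and in $p>0$, whenever $0<\delta<1$ and $\beta(\alpha)>\frac{1}{\delta}\inf_{\sigma}\gamma$. The argument applies the Cayley -- Hamilton identity twice and uses neither periodic operators nor Floquet theory. The result contains a theorem of Haeming, who obtained the bound up to a logarithmic factor for $\delta<\frac12$, $\beta(\alpha)>\frac{3}{\delta}\min_{\sigma}\gamma$ and continuous Lyapunov exponent $\gamma$.
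\end{abstract}

\section*{Introduction}

Fix an irrational frequency $\alpha$ and a real-valued Lipschitz function $f$ on $\T=\R/\Z$. For $\theta\in\T$, consider the operator on $\ell^{2}(\Z)$ given by
\begin{equation}\label{eq:H}
(H_{\theta}\psi)(n)=\psi(n-1)+\psi(n+1)+f(\theta+n\alpha)\psi(n).
\end{equation}
Its spectrum $\sigma$ does not depend on $\theta$. A particle released from the origin has, on the time-scale $T$, the Abel-averaged distribution and moments
$$
P_{\theta,T}(n)=\frac{2}{T}\int_{0}^{\infty}e^{-\frac{2t}{T}}|\langle\delta_{n},e^{-itH_{\theta}}\delta_{0}\rangle|^{2}\,dt,
\qquad
M_{\theta,p}(T)=\sum_{n\in\Z}|n|^{p}P_{\theta,T}(n),\quad p>0.
$$

Two exponents compete to determine how far the particle travels. The first is
$$
\beta(\alpha)=\limsup_{m\to\infty}\frac{\log q_{m+1}}{q_{m}},
$$
where $q_{m}$ are the continued fraction denominators of $\alpha$. It measures how nearly the potential repeats itself. The second is the Lyapunov exponent
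$$
\gamma(E)=\lim_{n\to\infty}\frac1n\int_{\T}\log\|\Phi_{[0,n-1]}(E)\|\,d\theta\geq0
$$
of the transfer matrices, whose dependence on $\theta$ we suppress:
$$
\Phi_{[m,n]}(z)=A_{n}(z)\cdots A_{m}(z),\qquad
A_{n}(z)=\begin{pmatrix}z-f(\theta+n\alpha)&-1\\1&0\end{pmatrix}.
$$

Last \cite{La96} discovered that, for suitable Liouville frequencies, the motion can be almost ballistic along a sequence of times even when $\gamma$ is positive. Jitomirskaya and Zhang \cite{JiZh22} made this quantitative: the upper transport exponents are at least $1-\delta$ once $\beta(\alpha)$ exceeds $C/\delta$ times the Lyapunov exponent. Haeming \cite[Thm 1]{Ha24} then bounded the moments themselves, at times independent of $\theta$ and $p$. His theorem states that if $\gamma$ is continuous, $0<\delta<\frac12$ and $\beta(\alpha)>\frac{3}{\delta}\min_{\sigma}\gamma$, then along some sequence $T_{k}\to\infty$,
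\begin{equation}\label{eq:haeming}
\min_{\theta\in\T}M_{\theta,p}(T_{k})>\frac{cT_{k}^{(1-\delta)p}}{\log^{10}T_{k}}\quad\text{for all }p>0,
\end{equation}
with $c>0$ independent of $\delta$. Our purpose is to give a simple proof of this theorem. The proof yields a stronger statement.

\begin{thm}\label{thm:main}
Let $H_{\theta}$ be as in \eqref{eq:H}, let $0<\delta<1$ and suppose that $\beta(\alpha)>\frac{1}{\delta}\inf_{\sigma}\gamma$. There are $\eta>0$ and a sequence $T_{k}\to\infty$ such that, for all $k\geq1$ and $\theta\in\T$,
\begin{equation}\label{eq:main}
\sum_{|n|>T_{k}^{1-\delta}}P_{\theta,T_{k}}(n)\geq\eta.
\end{equation}
In particular, $M_{\theta,p}(T_{k})\geq\eta T_{k}^{(1-\delta)p}$ for all $k\geq1$, $\theta\in\T$ and $p>0$.
\end{thm}

Discarding the finitely many $T_{k}$ with $\log^{10}T_{k}\leq1/\eta$ gives \eqref{eq:haeming} with $c=1$. Theorem \ref{thm:main} removes the logarithm and the continuity assumption, lowers the constant $3$ to $1$, and allows every $\delta<1$. No constant smaller than $1$ works for all such $\delta$, see Remark \ref{rmk:sharp}. We also treat the initial vector $\delta_{0}$ alone, whereas the argument of \cite{Ha24}, as noted there, adds the contributions of $\delta_{0}$ and $\delta_{1}$.

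The proof in \cite{Ha24} estimates oscillatory integrals over the bands of a periodic approximant. It then needs lower bounds on the bandwidths, uniform convergence of the spectral measures of the Floquet matrices, and a comparison of the two time evolutions. We work with $H_{\theta}$ throughout and use one relation. If $q$ is an almost period and $D$ is the trace of the transfer matrix over $q$ sites, then solutions of the eigenvalue equation satisfy
\begin{equation}\label{eq:idea}
\psi(n+q)+\psi(n-q)\approx D\,\psi(n).
\end{equation}
When $D^{2}<3$, this is the equation of an oscillator whose energy is positive and almost conserved, so the resolvent cannot decay quickly. Applied to the basis vectors, the same relation reads $\delta_{q}+\delta_{-q}\approx D(H_{\theta})\delta_{0}$. Thus $D^{2}$ has mean close to $2$ with respect to the spectral measure, and $D^{2}<3$ on a fixed proportion of it.

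The closest earlier method is that of \cite{JiZh22}, where the trace is also controlled with respect to the spectral measure and solutions are followed over many almost periods. That work treats spectrally almost every energy, by means of Schnol's theorem, level sets of polynomials and power-law subordinacy. We need only a positive proportion of the energies, for which a second moment suffices.

The individual devices have the following sources. The use of \eqref{eq:idea} goes back to Gordon \cite{Go76}, and estimates that lose only one factor of $e^{\gamma q}$ underlie the sharp form of his theorem in Avila -- You -- Zhou \cite{AvYoZh17}. For periodic potentials, the operator form of \eqref{eq:idea} is the ``magic formula'' of Damanik -- Killip -- Simon \cite{DaKiSi10}. Last -- Simon \cite{LaSi99} used $\|\delta_{n}\|=1$ to bound transfer matrices in $L^{2}$ of a spectral measure. The oscillator energy is a variant of the Tur\'an determinant used for recurrences with slowly varying coefficients, see M\'at\'e -- Nevai \cite{MaNe83} and \'Swiderski -- Trojan \cite{SwTr17}. In passing from lower bounds on the resolvent to transport we follow Damanik -- Tcheremchantsev \cite{DaTc03}.

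\section{The resolvent at elliptic energies}\label{sec:resolvent}

In this section we make \eqref{eq:idea} precise (Lemma \ref{lem:gordon}) and deduce that the resolvent is spread out wherever the trace is small (Lemma \ref{lem:spread}). We begin by fixing the parameters. By the hypothesis of the theorem, we can choose $E_{0}\in\sigma$ and $\Gamma,b>0$ with
$$
\gamma(E_{0})<\Gamma<\delta b,\qquad b<\beta(\alpha).
$$
Since $\dist(q_{m}\alpha,\Z)<1/q_{m+1}$, there are infinitely many integers $q\geq2$ with $\dist(q\alpha,\Z)\leq e^{-bq}$. From now on $q$ runs through these integers, and we set
$$
T=e^{bq},\qquad N=T^{1-\delta},\qquad\varepsilon=\frac{1}{100N}.
$$
All limits as $q\to\infty$, and all thresholds implicit in ``for large $q$'', are uniform in the phase, the site and the energy. The inequality $\Gamma<\delta b$ gives
\begin{equation}\label{eq:small}
qe^{\Gamma q}/T=o(\varepsilon).
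\end{equation}
Denote the transfer matrix over one almost period, and its trace, by
$$
B_{n}(z)=\Phi_{[n,n+q-1]}(z),\qquad D_{n}(z)=\tr B_{n}(z).
$$

\begin{lemma}\label{lem:gordon}
There is a bounded open interval $I\ni E_{0}$ such that for large $q$, for all $\theta\in\T$, $n\in\Z$, $E\in I$ and all $z\in\C$ with $|z-E|\leq2/T$,
\begin{align}
\|B_{n}(z)+B_{n-q}(z)^{-1}-D_{n}(E)\,\mathrm{Id}\|&\leq\varepsilon,\label{eq:gordon}\\
|D_{n+1}(E)-D_{n}(E)|&\leq\varepsilon/q.\label{eq:slow}
\end{align}
\end{lemma}

\begin{proof}
For continuous $f$ and irrational $\alpha$, Furman's uniform subadditive ergodic theorem \cite[Thm 1]{Fu97} states that
$$
\limsup_{l\to\infty}\frac1l\max_{\theta\in\T}\log\|\Phi_{[0,l-1]}(E_{0})\|\leq\gamma(E_{0}).
$$
So there is an $l$ for which $\max_{\theta}\|\Phi_{[0,l-1]}(z)\|<e^{\Gamma l}$ at $z=E_{0}$, and hence on some complex disc $|z-E_{0}|\leq2r$. Cutting a product into blocks of length $l$ and a remainder, we obtain on this disc
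\begin{equation}\label{eq:growth}
\|\Phi_{[n,n+k-1]}(z)\|\leq Ce^{\Gamma k}\quad\text{for all }\theta\in\T,\ n\in\Z,\ k\geq0.
\end{equation}
Put $I=(E_{0}-r,E_{0}+r)$, take $q$ so large that $2/T\leq r$, and let $L$ be the Lipschitz constant of $f$.

Each factor of $B_{n}(z)$ or $B_{n-q}(z)$ differs from the corresponding factor of $B_{n}(E)$ by at most $(L+2)/T$. Exchanging the factors one at a time and using \eqref{eq:growth}, we see that both products lie within $(L+2)C^{2}qe^{\Gamma q}/T$ of $B_{n}(E)$. This is $o(\varepsilon)$ by \eqref{eq:small}. The inverse of a matrix in $\mathrm{SL}_{2}(\C)$ is its adjugate, so inversion preserves distances and $B_{n}(E)+B_{n}(E)^{-1}=D_{n}(E)\,\mathrm{Id}$. This proves \eqref{eq:gordon}.

For \eqref{eq:slow}, cyclicity of the trace gives, at the energy $E$,
\[
|D_{n+1}-D_{n}|=\big|\tr\big((A_{n+q}-A_{n})\Phi_{[n+1,n+q-1]}\big)\big|\leq2LCe^{\Gamma q}/T=o(\varepsilon/q).\qedhere
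\]
\end{proof}

We shall use the energies in the set
$$
S_{\theta,q}=\{E\in I:D_{0}(E)^{2}<3\}.
$$

\begin{lemma}\label{lem:spread}
Let $q$ be large, let $\theta\in\T$ and $E\in S_{\theta,q}$, and let $z\in\C\setminus\R$ satisfy $|z-E|\leq2/T$. Then $\psi=(H_{\theta}-z)^{-1}\delta_{0}$ obeys
$$
\sum_{|n|>N}|\psi(n)|^{2}\geq\frac12\|\psi\|^{2}.
$$
\end{lemma}

\begin{proof}
The vectors $u_{m}=(\psi(m),\psi(m-1))^{\mathsf T}$ satisfy $u_{m+1}=A_{m}(z)u_{m}$ for $m\neq0$. Therefore
$$
u_{m+q}+u_{m-q}=\big(B_{m}(z)+B_{m-q}(z)^{-1}\big)u_{m}\quad\text{if }m>q\text{ or }m\leq-q.
$$
Fix a site $|n|\leq N$ and move away from the origin in steps of length $q$. That is, let $s=q$ if $n>0$ and $s=-q$ if $n\leq0$, and put
$$
v_{j}=u_{n+js}\in\C^{2},\qquad d_{j}=D_{n+js}(E)\in\R,\qquad j\geq0.
$$
By Lemma \ref{lem:gordon}, for every $j\geq1$,
\begin{equation}\label{eq:oscillator}
\|v_{j+1}+v_{j-1}-d_{j}v_{j}\|\leq\varepsilon\|v_{j}\|,\qquad|d_{j}-d_{j-1}|\leq\varepsilon.
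\end{equation}

Consider the oscillator energy $Q_{j}=\|v_{j}\|^{2}+\|v_{j+1}\|^{2}-d_{j}\re\langle v_{j},v_{j+1}\rangle$. Its increments are
$$
Q_{j}-Q_{j-1}=\re\langle v_{j+1}-v_{j-1},\,v_{j+1}+v_{j-1}-d_{j}v_{j}\rangle-(d_{j}-d_{j-1})\re\langle v_{j-1},v_{j}\rangle.
$$
Also $Q_{j}\to0$, because $(d_{j})$ is bounded and $\sum_{j}\|v_{j}\|^{2}\leq\|\psi\|^{2}$. Summing the increments and using \eqref{eq:oscillator} and the Cauchy -- Schwarz inequality, we get
$$
Q_{0}\leq\varepsilon\sum_{j\geq1}\|v_{j}\|\big(\|v_{j+1}\|+2\|v_{j-1}\|\big)\leq3\varepsilon\|\psi\|^{2}.
$$
On the other hand, \eqref{eq:slow} gives $|d_{0}|\leq|D_{0}(E)|+N\varepsilon<\sqrt3+\frac{1}{100}$, so
$$
Q_{0}=\big\|v_{1}-\tfrac12d_{0}v_{0}\big\|^{2}+\big(1-\tfrac14d_{0}^{2}\big)\|v_{0}\|^{2}\geq\tfrac15|\psi(n)|^{2}.
$$
Hence $|\psi(n)|^{2}\leq15\varepsilon\|\psi\|^{2}$. There are at most $3N$ sites with $|n|\leq N$, and $45N\varepsilon<\frac12$.
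\end{proof}

\section{Proof of the theorem}

Let $\mu_{\theta}$ be the spectral measure of $H_{\theta}$ and the vector $\delta_{0}$. The remaining ingredient, proved in Section \ref{sec:mass}, is that the energies covered by Lemma \ref{lem:spread} carry a fixed share of $\mu_{\theta}$.

\begin{lemma}\label{lem:mass}
There is $\eta>0$ such that $\mu_{\theta}(S_{\theta,q})\geq4\eta$ for all large $q$ and all $\theta\in\T$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $x\in\R$ let $\psi_{x}=(H_{\theta}-x-iT^{-1})^{-1}\delta_{0}=i\int_{0}^{\infty}e^{itx-t/T}e^{-itH_{\theta}}\delta_{0}\,dt$. By Plancherel's theorem and the spectral theorem, respectively,
$$
P_{\theta,T}(n)=\frac{1}{\pi T}\int_{\R}|\psi_{x}(n)|^{2}\,dx,\qquad
\|\psi_{x}\|^{2}=\int_{\R}\frac{d\mu_{\theta}(E)}{(E-x)^{2}+T^{-2}}.
$$
Let $q$ be large. Lemma \ref{lem:spread} applies to $\psi_{x}$ whenever $\dist(x,S_{\theta,q})<1/T$. Keeping only these $x$ and exchanging the order of integration, we find
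$$
\sum_{|n|>N}P_{\theta,T}(n)
\geq\frac{1}{2\pi T}\int_{S_{\theta,q}}\int_{E-1/T}^{E+1/T}\frac{dx}{(E-x)^{2}+T^{-2}}\,d\mu_{\theta}(E)
=\frac{\mu_{\theta}(S_{\theta,q})}{4}\geq\eta.
$$
This is \eqref{eq:main}, with $T_{k}$ running through the times $e^{bq}$. The bound on the moments follows because $|n|^{p}>T^{(1-\delta)p}$ for $|n|>N$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Theorem \ref{thm:main} becomes false if $\frac1\delta$ is replaced by $\frac\kappa\delta$ with a constant $0<\kappa<1$. Take $f(\theta)=2\lambda\cos(2\pi\theta)$ with $\lambda>1$, so that $\gamma=\log\lambda$ on $\sigma$ \cite{BoJi02}. Choose $\delta\in(\kappa,1)$ and $\alpha$ with $\frac{\kappa}{\delta}\log\lambda<\beta(\alpha)<\log\lambda$. For almost every $\theta$ the spectrum is pure point \cite{AvYoZh17}. The orbit $\{e^{-itH_{\theta}}\delta_{0}\}_{t\geq0}$ is then precompact in $\ell^{2}(\Z)$, so the left side of \eqref{eq:main} tends to zero. We do not claim that the threshold is optimal for each fixed $\delta$.
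\end{rmk}

\section{Proof of Lemma \ref{lem:mass}}\label{sec:mass}

We compute the second moment of the trace over $I$. For this to be useful, $\mu_{\theta}$ must give positive mass to $I$. Since $\delta_{0}$ need not be cyclic, we state this separately and include the standard argument at the end of the section.

\begin{lemma}\label{lem:support}
For every $\theta\in\T$ we have $\mu_{\theta}(I)>0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:mass}]
Fix a continuous function $g:\R\to[0,1]$ which is positive on $I$ and zero elsewhere, and let
$$
w(\theta)=\|g(H_{\theta})\delta_{0}\|^{2}=\int g^{2}\,d\mu_{\theta}.
$$
The map $\theta\mapsto H_{\theta}$ is norm continuous, so $w$ is continuous. By Lemma \ref{lem:support}, $\min_{\T}w>0$.

Write $H=H_{\theta}$. The basis vectors satisfy $\delta_{n+1}=(H-f(\theta+n\alpha))\delta_{n}-\delta_{n-1}$, which is the transfer matrix recursion with $H$ in place of $z$. Iterating it $q$ times in each direction gives
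$$
\delta_{q}+\delta_{-q}=a_{0}(H)\delta_{0}+a_{1}(H)\delta_{-1},
$$
where the polynomials $(a_{0},a_{1})$ form the first row of $B_{0}+B_{-q}^{-1}$. By \eqref{eq:gordon} with $z=E$, we have $|a_{0}-D_{0}|\leq\varepsilon$ and $|a_{1}|\leq\varepsilon$ on $I$. Thus $g(H)D_{0}(H)\delta_{0}$ lies within $2\varepsilon$ of $g(H)(\delta_{q}+\delta_{-q})$, a vector of norm at most $2$. Taking squared norms, we obtain
$$
\int D_{0}^{2}\,g^{2}\,d\mu_{\theta}=w(\theta+q\alpha)+w(\theta-q\alpha)+2\re\langle\delta_{q},g^{2}(H)\delta_{-q}\rangle+O(\varepsilon).
$$
Here $w(\theta\pm q\alpha)=w(\theta)+o(1)$ by uniform continuity. The inner product vanishes if $g^{2}$ is replaced by a polynomial of degree less than $2q$, so it is $o(1)$ by Weierstrass approximation on $\sigma$. Both errors are uniform in $\theta$. The integral therefore equals $2w(\theta)+o(1)$, and
$$
3\mu_{\theta}(S_{\theta,q})\geq\int(3-D_{0}^{2})\,g^{2}\,d\mu_{\theta}=w(\theta)+o(1).
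$$
The lemma follows with $\eta=\frac{1}{24}\min_{\T}w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:support}]
Let $H_{\pm}$ be the restrictions of $H_{\theta}$ to the half-lines $\pm n\geq1$, and let $\nu_{\pm}$ be the spectral measures of their cyclic vectors $\delta_{\pm1}$. For $G(z)=\int(E-z)^{-1}d\mu_{\theta}(E)$, the Schur complement formula reads
$$
\int\frac{d(\nu_{+}+\nu_{-})(E)}{E-z}=f(\theta)-z-\frac{1}{G(z)},\qquad z\in\C\setminus\R.
$$
Suppose that $\mu_{\theta}(I)=0$. Then $G$ extends analytically across $I$, where it is real and strictly increasing, and so has at most one zero. By Stieltjes inversion, $\nu_{\pm}$ vanish on $I$ away from this zero. Hence $H_{\pm}$ have no essential spectrum in $I$. Neither does $H_{\theta}$, which is a finite rank perturbation of $H_{-}\oplus0\oplus H_{+}$.

However, $E_{0}\in I$ belongs to the essential spectrum of $H_{\theta}$. Indeed, $\dist(q_{m}\alpha,\Z)\to0$, so the translates by $q_{m}$ of an approximate eigenvector at $E_{0}$ are again approximate eigenvectors for large $m$, and they tend weakly to zero. This is a contradiction.
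\end{proof}

\end{document}
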